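\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dI}{d_{\mathcal I}}
\newcommand{\dP}{d_{\mathcal P}}
\newcommand{\dM}{d_{\mathcal M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title[Complete, Stable and Computable $\ell^p$-Distances]{Complete, Stable and Computable $\ell^p$-Distances on Multiparameter Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

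\begin{document}

\begin{abstract}
The interleaving distance $\dI$ and its $\ell^p$-versions, the presentation distances $\dI^p$, separate all finitely presented multiparameter persistence modules, but they are NP-hard to compute. Their usual substitutes, such as the matching distance, vanish on some non-isomorphic pairs. For each number of parameters $n$ and each $p\in[1,\infty]$, we construct a metric $\dP^p\leq\dI^p$ which is $\ell^p$-stable and exactly computable in polynomial time. It bounds $\dI$ from above up to a factor $O(\min\{r,(nm)^{1-1/p}\})$, where $r$ is the largest pointwise dimension and $m$ the presentation size of just one of the two modules. Thus $\dP^\infty$ induces the interleaving topology, and $\dP^1$ dominates $\dI$ up to an absolute constant. We also show that for $p<\infty$ it is NP-hard to approximate $\dI^p$ within $m^{1/p-\eps}$ on presentations of total size $m$. This answers a question of Bjerkevik and Botnan, and shows that $\dP^1$ is essentially optimal among computable $\ell^1$-stable distances.
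\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In topological data analysis, a data set is summarized by a persistence module, and data sets are compared through a distance between their modules. For modules with one parameter, the bottleneck and Wasserstein distances on barcodes have the three properties one wants of such a distance. They are \emph{stable}: a small change to a filtration moves its homology only a little. They are \emph{complete}, by which we mean that non-isomorphic finitely presented modules are at positive distance. And they are \emph{computable} in polynomial time.

With two or more parameters there is no barcode \cite{CZ}, and to our knowledge no distance in the literature has been shown to have all three properties. The theory is stated in terms of distances that are NP-hard to compute, while applications use distances that see only part of a module. In this paper we construct distances with all three properties, for any number of parameters and for every $\ell^p$-notion of stability.

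\subsection{The Interleaving, Presentation and Matching Distances}
The standard distance on $n$-parameter modules is the interleaving distance $\dI$. Lesnick \cite{Les} showed that it is complete, and that over prime fields it is the largest stable distance. Bjerkevik and Lesnick \cite{BL} extended it to the family of \emph{presentation distances} $\dI^p$, $p\in[1,\infty]$. Here $\dI^\infty=\dI$, and $\dI^p$ is the $p$-Wasserstein distance when $n=1$. The corresponding notion of stability is the following. For a function $f$ from a finite set to $\R^n$, let $\|f\|_p$ be the $p$-norm of the list of all coordinates of all its values.

\begin{definition}[\cite{BL,ST}]
A distance $d$ on $n$-parameter modules is \emph{$p$-stable} if
\[d(H_i\mathcal S(f),H_i\mathcal S(g))\leq\|f-g\|_p\]
for all $i\geq0$ and all monotone $\R^n$-valued functions $f,g$ on the cells of a finite CW-complex. Here $\mathcal S(f)$ is the sublevel filtration of $f$.
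\end{definition}

For $n\leq2$, the distance $\dI^p$ is $p$-stable, and over prime fields it is the largest such distance \cite{BL}. But for $n\geq 2$, computing it is NP-hard, both when $p=\infty$ \cite{BBK} and when $p<\infty$ \cite{BB}.

The usual substitute is the \emph{matching distance} \cite{Cerri}, or its $\ell^p$-version $\dM^p\leq\dI^p$ \cite{BL}. These compare the barcodes of the restrictions of two modules to lines. For $n=2$ they can be approximated efficiently \cite{BL}, and computed exactly if $p=\infty$ \cite{KLO}. However, they depend only on the ranks of the internal maps. They can therefore vanish on modules whose interleaving distance is arbitrarily large.

\subsection{The Probe Distances}
Although interleavings are hard to find, isomorphisms can be found in polynomial time \cite{CIK,BB18}. Our distances turn isomorphism tests into stable quantities.

A \emph{probe} consists of a subset $\Sigma\subset\R^n$ and a radius $w>0$. To apply it to a module $M$, we erode $M$ by $w$ and restrict to $\Sigma$. We record the isomorphism class of the result, together with its \emph{margin}, the amount by which $w$ can vary before that class changes. A perturbation of $M$ cannot change the class without first using up the margin, so each probe gives a stable distance.

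The distance $\dP^\infty$ is the supremum of these distances over all probes. For $p<\infty$ we also use families of probes that are sensitive to disjoint sets of coordinates, and add their contributions in the $p$-norm. We call the result $\dP^p$, the \emph{$p$-probe distance}.

\subsection{Main Results}
The \emph{size} of a presentation is its number of generators plus its number of relations. We write p.f.d.\ for pointwise finite dimensional.

\begin{theorem}[Stability, Completeness and Computability]\label{Thm:Main}
Let $n\geq1$ and $p\in[1,\infty]$, and let $M$ and $N$ be p.f.d.\ $n$-parameter modules over a field $k$. Let $r$ and $m$ be positive integers.
\begin{itemize}
\item[(i)] $\dP^p$ is $p$-stable. Moreover $\dP^\infty\leq\dI$, and $\dP^p\leq\dI^p$ on finitely presented modules.
\item[(ii)] If $\dim M_a\leq r$ for all $a\in\R^n$, then
\[\dI(M,N)\leq(12r+2)\,\dP^p(M,N).\]
\item[(iii)] If $M$ has a presentation of size at most $m$, then
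\[\dI(M,N)\leq36\,(2nm)^{1-\frac1p}\,\dP^p(M,N).\]
\item[(iv)] For fixed $n$ and a fixed finite field $k$, the distance $\dP^p(M,N)$ can be computed exactly from finite presentations of $M$ and $N$ in deterministic polynomial time.
\end{itemize}
\end{theorem}

The input and output formats in (iv) are specified in Section~\ref{Sec:Computing}.

\begin{corollary}\label{Cor:Main}
On finitely presented $n$-parameter modules,
\begin{itemize}
\item[(i)] each $\dP^p$ is complete, and $\dP^\infty$ induces the same topology as $\dI$,
\item[(ii)] $\frac1{36}\dI\leq\dP^1\leq\dI^1$,
\item[(iii)] $\dI^q\leq36\,(2nm)^{1-\frac1p+\frac1q}\,\dP^p$ for all $p,q\in[1,\infty]$, on pairs with presentations of total size at most $m$,
\item[(iv)] for each $p<\infty$, the isomorphism classes admit an injective map into an $\ell^p$-space which is $1$-Lipschitz for $\dP^p$, and hence for $\dI^p$.
\end{itemize}
\end{corollary}

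By (ii), a computable metric lies, up to an absolute constant, between two NP-hard ones. By (iii), $\dP^p$ approximates $\dI^p$ within a factor of $72nm$. Bjerkevik and Botnan \cite{BB} asked about approximating $\dI^p$ within a constant factor for $p<\infty$. Our second theorem shows that a polynomial loss cannot be avoided.

\begin{theorem}[Hardness of Approximation]\label{Thm:Hard}
Let $k$ be a finite field, $p\in[1,\infty)$, and $0<\eps<\frac1p$. Consider pairs of $2$-parameter modules given by presentations of total size $m$.
\begin{itemize}
\item[(i)] Given $\theta>0$ as part of the input, it is NP-hard to distinguish $\dI^1(M,N)\leq\theta$ from $\dI^p(M,N)>m^{\frac1p-\eps}\theta$. In particular, it is NP-hard to approximate $\dI^p$ within a factor of $m^{\frac1p-\eps}$.
\item[(ii)] If $k$ is prime and $\mathrm P\neq\mathrm{NP}$, then no $1$-stable distance $d$ computable in polynomial time satisfies $\dI^p\leq m^{\frac1p-\eps}d$ on all such pairs.
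\end{itemize}
\end{theorem}

\begin{remarks}\mbox{}
\begin{itemize}
\item[(i)] Corollary~\ref{Cor:Main}\,(iii) gives $\dI^p=O(m^{1/p})\,\dP^1$. So $\dP^1$ attains the best exponent allowed by Theorem~\ref{Thm:Hard}\,(ii), for all $p$ at once. In particular, the threshold for approximating $\dI^1$ is $m^{1\pm o(1)}$.
\item[(ii)] The constants in Theorem~\ref{Thm:Main}\,(ii) and (iii) do not depend on $N$. They remain useful when $M$ is a simple model and $N$ is a noisy estimate of it with very many generators.
\item[(iii)] Bjerkevik and Lesnick \cite{BL} propose extending their theory to three or more parameters, to multicritical filtrations, and to p.f.d.\ modules. The probe distances are defined on all p.f.d.\ modules, and their stability holds with constant $1$ in the first two settings; see Remark~\ref{Rem:Multicritical}.
\end{itemize}
\end{remarks}

\subsection{Other Approaches and Related Work}
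Multiparameter landscapes \cite{Vip}, the kernel of \cite{Corbet}, and the recent embedding of \cite{MMVB} depend only on ranks of internal maps, so they are not complete. Neither are comparisons of multigraded Betti numbers \cite{OS}.

The closest antecedent of Theorem~\ref{Thm:Main}\,(ii) is Bjerkevik's work on prunings \cite{Bj}, which also has a loss linear in the pointwise dimension. He introduced a pruning distance and conjectured that it is Lipschitz equivalent to $\dI$ in bounded pointwise dimension; see \cite{Neh} for partial results. We obtain such an equivalence for a different distance, and we do not settle that conjecture.

It is known that an interleaving which is small compared with the gaps between the grades of two presentations forces an isomorphism on a grid. This idea appears in \cite[Theorem 6.1]{Les}, and Majhi, Mitra and Virk \cite{MMV} use it to compute the asymptotic dimension of spaces of modules with bounded presentations. Our Lemma~\ref{Lem:Squeeze} is a local form of it which assumes nothing about the second module. Its proof is the sandwich argument from the homology inference theorem of \cite{CEH}. Margins are closely related to persistence landscapes \cite{Bub,Vip}, and shifted grids are a standard tool for approximating transport distances \cite{Char}.

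The proof of Theorem~\ref{Thm:Hard} creates a gap using Hankel matrices of power sums. This device comes from OpenAI's 2026 hardness proof for the closest vector problem, which was developed further in \cite{HS,Song}. In particular, Song \cite{Song} obtained a nearly linear gap for the binary nearest codeword problem. Gaps for matrix rank were obtained from moment matrices in \cite{GRT}. We prove the gap statement we need directly.

\section{Preliminaries}

\subsection{Persistence Modules and Interleavings}
We fix a field $k$ and give $\R^n$ the product order. An \emph{$n$-parameter module} is a functor $M$ from $\R^n$ to $k$-vector spaces. Its internal maps are written $M_{a\to b}$, and its restriction to a subposet $\Sigma\subset\R^n$ is written $M|_\Sigma$. A \emph{distance} is an extended pseudometric that vanishes on isomorphic pairs.

For $t\in\R$, let $\vec t=(t,\dots,t)$ and $M(t)_a=M_{a+\vec t}$. A \emph{$\delta$-interleaving} is a pair of morphisms $M\to N(\delta)$ and $N\to M(\delta)$ whose two composites are the internal maps $M\to M(2\delta)$ and $N\to N(2\delta)$. The infimum of the $\delta\geq0$ for which one exists is $\dI(M,N)$. Finitely presented modules with $\dI(M,N)=0$ are isomorphic \cite[Theorem 6.1]{Les}.

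Every p.f.d.\ $1$-parameter module is a direct sum of interval modules \cite{CB}. We call the intervals \emph{bars}. The rank of the internal map from $s$ to $t$ is the number of bars containing $[s,t]$.

\subsection{The Presentation Distance}
A (finite) \emph{presentation} is a matrix over $k$ whose rows and columns have labels in $\R^n$, such that at every nonzero entry the row label is at most the column label. It presents the module whose value at $a$ is the cokernel of the submatrix formed by the rows and columns with label $\leq a$.

For two presentations with the same underlying matrix and with labelings $f$ and $g$, we call $\|f-g\|_p$ the \emph{cost} of the pair. The distance $\dI^p(M,N)$ is the infimum of the total cost over all sequences $M=Q_0,\dots,Q_l=N$ in which each $(Q_{i-1},Q_i)$ is given such a pair of presentations.

\begin{theorem}[{\cite[Sections 3 and 5]{BL}}]\label{Thm:BL}
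On finitely presented modules, $\dI^\infty=\dI$, and $\dI^q\leq\dI^p$ for $p\leq q$. If $k$ is prime and $n=2$, then every $p$-stable distance is at most $\dI^p$.
\end{theorem}

The next lemma counts the labels in a construction from \cite[Section 4]{Les}.

\begin{lemma}\label{Lem:Count}
If $M$ and $N$ have presentations of total size at most $m$, then $\dI^q(M,N)\leq(2nm)^{1/q}\dI(M,N)$.
\end{lemma}

\begin{proof}
Let $\alpha\colon M\to N(\delta)$ and $\beta\colon N\to M(\delta)$ be an interleaving. Start with the direct sum of the two presentations. For each generator $x$ of $M$, write $\alpha(x)$ in terms of the generators of $N$, and add the relation $x-\alpha(x)$. Likewise add a relation $y-\beta(y)$ for each generator $y$ of $N$. The resulting matrix has size at most $2m$.

Keep the labels coming from $M$, and increase those coming from $N$ by $\vec\delta$. Give $y-\beta(y)$ the new label of $y$, and give $x-\alpha(x)$ the label of $x$ plus $2\vec\delta$. The relations $y-\beta(y)$ eliminate the generators of $N$. The other added relations already hold in $M$, because $\beta$ is a morphism and $\beta\alpha$ is the internal map. So this labeling presents $M$. The symmetric labeling presents $N$, and corresponding labels differ by $\pm\vec\delta$.
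\end{proof}

\subsection{Erosion}
For $w\geq0$, the \emph{$w$-erosion} of $M$ is the module
\[E_wM=\im\big(M(-w)\to M(w)\big);\]
see, e.g., \cite{Bj}. The surjections $M_a\to(E_wM)_{a+\vec w}$ and the inclusions $(E_wM)_a\subset M_{a+\vec w}$ form a $w$-interleaving between $M$ and $E_wM$.

Write $A\preceq B$ if $A$ is isomorphic to a quotient of a submodule of $B$. The image of a composite of three morphisms is such a subquotient of the image of the middle one. Hence $E_{w'}M\preceq E_wM$ for $w'\geq w$. For the same reason, if $M$ and $N$ are $\delta$-interleaved, then
\begin{equation}\label{Eq:Subquotient}
E_{w+\delta}M\preceq E_wN\quad\text{and}\quad E_{w+\delta}N\preceq E_wM.
\end{equation}

\section{The $p$-Probe Distance}
All modules in this section are p.f.d.

\subsection{Definition and Basic Properties}
For $0\leq\eps<w$, let
\[\Sigma_M(w,\eps)=\{a\in\R^n\mid\dim(E_{w-\eps}M)_a=\dim(E_{w+\eps}M)_a\}.\]
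This set is $\R^n$ when $\eps=0$, and it shrinks as $\eps$ grows.

\begin{definition}[Probes]
A \emph{probe} is a pair $\tau=(\Sigma,w)$ with $\Sigma\subset\R^n$ and $w>0$. We write $M_\tau=(E_wM)|_\Sigma$, and define the \emph{margin} of $M$ to be
\[\mu_\tau(M)=\sup\,\{\eps\in[0,w)\mid\Sigma\subset\Sigma_M(w,\eps)\}.\]
For each isomorphism class $X$ of p.f.d.\ modules over $\Sigma$, let $\phi_{\tau,X}(M)$ be $\mu_\tau(M)$ if $M_\tau$ belongs to $X$, and $0$ otherwise. Let
\[d_\tau(M,N)=\sup_X|\phi_{\tau,X}(M)-\phi_{\tau,X}(N)|.\]
\end{definition}

It is clear from this formula that $d_\tau$ is a distance. Explicitly,
\[d_\tau(M,N)=\begin{cases}|\mu_\tau(M)-\mu_\tau(N)|&\text{if }M_\tau\cong N_\tau,\\ \max\{\mu_\tau(M),\mu_\tau(N)\}&\text{otherwise.}\end{cases}\]

A \emph{scale} is a pair $(\Delta,L)$ of integer powers of $2$ with $L\leq\Delta$. For each integer $0\leq j<\Delta/L$, it determines a probe $\tau_j$ and an open set $W_j\subset\R$, which we call a \emph{window}:
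\[\tau_j=\Big(\Delta\Z^n+\big(j+\tfrac12\big)\vec L,\ \tfrac L4\Big),\qquad W_j=\big(jL,(j+1)L\big)+\Delta\Z.\]
Both $M_{\tau_j}$ and $\mu_{\tau_j}(M)$ depend only on the restriction of $M$ to $W_j^n$. Let $v_{\Delta,L}(M,N)$ be the vector with entries $d_{\tau_j}(M,N)$.

\begin{definition}[Probe Distance]
Let $\dP^\infty=\sup_\tau d_\tau$, where $\tau$ ranges over all probes. For $p\in[1,\infty)$, let
\[\dP^p(M,N)=\max\Big\{\dP^\infty(M,N),\ \sup_{(\Delta,L)}\|v_{\Delta,L}(M,N)\|_p\Big\}.\]
\end{definition}

The second formula also holds for $p=\infty$. Suprema and $p$-norms of distances are distances, so each $\dP^p$ is a distance.

\begin{example}
Take four distinct lines in $k^2$. Let $M$ be the submodule of the constant $2$-parameter module $k^2$ generated by these lines at $(0,3)$, $(1,2)$, $(2,1)$ and $(3,0)$. Define $N$ in the same way from four lines with a different cross-ratio. All internal maps of $M$ and $N$ have the same ranks, so $\dM^p(M,N)=0$.

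Let $\Sigma$ consist of $(4,4)$ and the four points above shifted by $(\frac12,\frac12)$, and let $\tau=(\Sigma,\frac14)$. Both margins are $\frac14$, and $M_\tau$ and $N_\tau$ are the two configurations of lines. Hence $\dP^p(M,N)\geq\frac14$.
\end{example}

\subsection{Proof of Stability}

\begin{lemma}\label{Lem:Squeeze}
Suppose that $M$ and $N$ are $\delta$-interleaved and $\delta\leq\eps<w$. Then $\Sigma_M(w,\eps)\subset\Sigma_N(w,\eps-\delta)$, and the restrictions of $E_wM$ and $E_wN$ to $\Sigma_M(w,\eps)$ are isomorphic.
\end{lemma}

\begin{proof}
By \eqref{Eq:Subquotient},
\[E_{w+\eps}M\preceq E_{w+\eps-\delta}N\preceq E_wN\preceq E_{w-\eps+\delta}N\preceq E_{w-\eps}M.\]
The module $E_wM$ also lies between the two outer terms. Restriction is exact, so it preserves $\preceq$. On $\Sigma_M(w,\eps)$ the outer terms have equal dimensions, and hence so do all six modules. A subquotient of a p.f.d.\ module with the same dimensions is the whole module. Thus all six restrictions are isomorphic.
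\end{proof}

\begin{proposition}\label{Prop:Infinity}
For every probe $\tau$, we have $d_\tau\leq\dI$.
\end{proposition}

\begin{proof}
Let $\tau=(\Sigma,w)$, and let $M$ and $N$ be $\delta$-interleaved. If $\delta\leq\eps<\phi_{\tau,X}(M)$, then $\Sigma\subset\Sigma_M(w,\eps)$. Lemma~\ref{Lem:Squeeze} gives $N_\tau\cong M_\tau$ and $\mu_\tau(N)\geq\eps-\delta$. It follows that $\phi_{\tau,X}(N)\geq\phi_{\tau,X}(M)-\delta$. The same holds with $M$ and $N$ exchanged.
\end{proof}

We treat filtrations and presentations together. Let $\Lambda$ be a finite poset, and let $F$ be a functor from the downsets of $\Lambda$, ordered by inclusion, to finite dimensional vector spaces. A monotone function $f\colon\Lambda\to\R^n$ then defines a module $F^f$ by
\[F^f_a=F(\{s\in\Lambda\mid f(s)\leq a\}).\]
Inclusions of downsets give a $\|f-g\|_\infty$-interleaving between $F^f$ and $F^g$.

\begin{proposition}\label{Prop:Stability}
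For all monotone $f,g\colon\Lambda\to\R^n$, we have $\dP^p(F^f,F^g)\leq\|f-g\|_p$.
\end{proposition}

\begin{proof}
Proposition~\ref{Prop:Infinity} gives $\dP^\infty(F^f,F^g)\leq\|f-g\|_\infty\leq\|f-g\|_p$. It remains to bound $\|v_{\Delta,L}(F^f,F^g)\|_p$ for a fixed scale and $p<\infty$.

The straight path from $f$ to $g$ consists of monotone functions. Cut it at the finitely many times when a non-constant coordinate meets $L\Z$. The $p$-lengths of the pieces add up to $\|f-g\|_p$, so by the triangle inequality it is enough to treat one piece. We may therefore assume that for all $s\in\Lambda$ and $1\leq c\leq n$, both $f(s)_c$ and $g(s)_c$ lie in $[iL,(i+1)L]$, where
\[i=i(s,c)=\left\lfloor\frac{f(s)_c+g(s)_c}{2L}\right\rfloor.\]
For $0\leq j<\Delta/L$, define $g_j\colon\Lambda\to\R^n$ by
\[g_j(s)_c=\begin{cases}g(s)_c&\text{if }i(s,c)\equiv j\pmod{\Delta/L},\\ f(s)_c&\text{otherwise.}\end{cases}\]
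This function is monotone. Indeed, $s\leq s'$ implies $i(s,c)\leq i(s',c)$. If equality holds, then $g_j(s)_c$ and $g_j(s')_c$ are taken from the same monotone function. Otherwise $g_j(s)_c\leq i(s',c)L\leq g_j(s')_c$.

Whenever $g_j(s)_c\neq g(s)_c$, the two numbers lie in a common interval disjoint from $W_j$. So $F^{g_j}$ and $F^g$ agree on $W_j^n$. By Proposition~\ref{Prop:Infinity},
\[d_{\tau_j}(F^f,F^g)=d_{\tau_j}(F^f,F^{g_j})\leq\|f-g_j\|_\infty\leq\|f-g_j\|_p.\]
The result follows, since $\sum_j\|f-g_j\|_p^p=\|f-g\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(i)]
The inequality $\dP^\infty\leq\dI$ is Proposition~\ref{Prop:Infinity}. For $p$-stability, apply Proposition~\ref{Prop:Stability} to the poset of cells, whose downsets are the subcomplexes, with $F=H_i$.

Next, given a matrix, let $\Lambda$ be the set of its rows and columns, with a row below a column if their common entry is nonzero. Let $F$ send a downset to the cokernel of its submatrix. Proposition~\ref{Prop:Stability} then bounds $\dP^p$ by the cost of any pair of presentations with this matrix. The triangle inequality gives $\dP^p\leq\dI^p$.
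\end{proof}

\begin{remark}[Multicritical Filtrations]\label{Rem:Multicritical}
Suppose that each cell has a finite list of birth grades. Let $\Lambda$ index the entries of all the lists, with the discrete order. Let $F$ send a subset of $\Lambda$ to $H_i$ of the subcomplex generated by the corresponding cells. Proposition~\ref{Prop:Stability} shows that moving the birth grades changes the homology module, in $\dP^p$, by at most the $p$-norm of the movement.
\end{remark}

\subsection{The Probe Distance Bounds the Interleaving Distance}
We call $\Sigma\subset\R^n$ \emph{$h$-dense} if for every $a\in\R^n$ there is a point $\sigma(a)\in\Sigma$ with $a\leq\sigma(a)\leq a+\vec h$.

\begin{lemma}\label{Lem:Dense}
Let $\tau=(\Sigma,w)$ with $\Sigma$ being $h$-dense. If $M_\tau\cong N_\tau$, then $\dI(M,N)\leq2h+2w$.
\end{lemma}

\begin{proof}
It suffices to give a $2h$-interleaving between $A=E_wM$ and $B=E_wN$. Let $\gamma\colon A|_\Sigma\to B|_\Sigma$ be an isomorphism, and put
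\[\alpha_a=B_{\sigma(a)\to a+2\vec h}\circ\gamma_{\sigma(a)}\circ A_{a\to\sigma(a)}.\]
To see that $\alpha$ is natural, let $a\leq b$ and $c=\sigma(b+\vec h)$. Then $\sigma(a)\leq c$ and $\sigma(b)\leq c$, while $c\leq b+2\vec h$. By naturality of $\gamma$, both $B_{a+2\vec h\to b+2\vec h}\circ\alpha_a$ and $\alpha_b\circ A_{a\to b}$ are equal to
\[B_{c\to b+2\vec h}\circ\gamma_c\circ A_{a\to c}.\]
Define $\beta\colon B\to A(2h)$ in the same way from $\gamma^{-1}$. Since $\sigma(a)\leq\sigma(a+2\vec h)$, naturality lets us cancel $\gamma$ against $\gamma^{-1}$ in both composites of $\alpha$ and $\beta$. What remains is an internal map.
\end{proof}

\begin{lemma}\label{Lem:Pigeonhole}
If $\dim M_a\leq r$ for all $a$, and $\eps>0$, then the set $\Sigma=\Sigma_M((2r+1)\eps,\eps)$ is $4r\eps$-dense.
\end{lemma}

\begin{proof}
Fix $a$, and consider the bars of the $1$-parameter module $t\mapsto M_{a+2t\vec\eps}$. For $j\in\{0,\dots,2r\}$, the point $a+2j\vec\eps$ lies outside $\Sigma$ exactly when some bar contains $[j-r,j+r]$ but not $[j-r-1,j+r+1]$.

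Any such bar contains the point $t=r$, so at most $r$ bars occur in this way. A given bar contains $j-r$ but not $j-r-1$ for at most one $j$. Likewise, it contains $j+r$ but not $j+r+1$ for at most one $j$. So at most $2r$ of the $2r+1$ points lie outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(ii)]
Let $\eps>\dP^\infty(M,N)$, $w=(2r+1)\eps$, and $\tau=(\Sigma_M(w,\eps),w)$. Then $\mu_\tau(M)\geq\eps>d_\tau(M,N)$, which forces $M_\tau\cong N_\tau$. By the two lemmas,
\[\dI(M,N)\leq8r\eps+2w=(12r+2)\eps.\]
Since $\dP^\infty\leq\dP^p$, this proves the claim for all $p$.
\end{proof}

Given a presentation of $M$, call a window \emph{quiet} if it contains no coordinate of any label. If $W_j$ is quiet, then for each grid point $a$ of $\tau_j$, the set of labels below $a+\vec t$ is the same for all $|t|<L/2$. Hence $\mu_{\tau_j}(M)=L/4$, and $M_{\tau_j}$ is the restriction of $M$ to the grid.

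\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(iii)]
We may assume that $\dI(M,N)>0$. Let $\Delta$ be a power of $2$ with $\frac94\Delta<\dI(M,N)$. Choose the power of two $J$ with $2nm\leq J<4nm$, and let $L=\Delta/J$.

Each grid is $\Delta$-dense, and $2\Delta+L/2\leq\frac94\Delta$. So Lemma~\ref{Lem:Dense} shows that $M_{\tau_j}\not\cong N_{\tau_j}$ for every $j$. At least $J-nm\geq J/2$ windows are quiet for $M$, and each of these gives $d_{\tau_j}(M,N)=L/4$. Thus
\begin{equation}\label{Eq:Grid}
\|v_{\Delta,L}(M,N)\|_p\geq\Big(\frac J2\Big)^{\frac1p}\frac\Delta{4J}\geq\frac\Delta8\,(2nm)^{\frac1p-1}.
\end{equation}
If $\dI(M,N)$ is finite, we can take $\Delta\geq\frac29\dI(M,N)$. Otherwise we can take $\Delta$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
A finitely presented module has bounded pointwise dimension. So (i) follows from Theorem~\ref{Thm:Main}\,(i) and (ii), together with the completeness of $\dI$. Items (ii) and (iii) follow from Theorem~\ref{Thm:Main}\,(i) and (iii), and Lemma~\ref{Lem:Count}.

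For (iv), choose weights $c_{\Delta,L}>0$ with $\sum c_{\Delta,L}^p(1+\Delta^p)\leq\frac12$, and let
\[\Phi(M)=\big(c_{\Delta,L}\,\phi_{\tau_j,X}(M)\big)_{\Delta,L,j,X}.\]
Each probe contributes at most one nonzero entry, and margins are at most $L/4$. So $\Phi(M)$ has finite $p$-norm, and
\[\|\Phi(M)-\Phi(N)\|_p^p\leq2\sum c_{\Delta,L}^p\|v_{\Delta,L}(M,N)\|_p^p\leq\dP^p(M,N)^p.\]
Injectivity follows from \eqref{Eq:Grid}.
\end{proof}

\section{Computing the $p$-Probe Distance}\label{Sec:Computing}
In this section we prove Theorem~\ref{Thm:Main}\,(iv). We fix $n$ and a finite field $k$. The input is a pair of presentations of total size $m$, with label coordinates given as finite binary expansions. Doubling all labels doubles $\dP^p$. So we may assume that the coordinates are integers in $(-C,C)$, where $C\geq1$ is a power of $2$.

The algorithm outputs $\dP^\infty(M,N)\in\mathbb Q\cup\{\infty\}$ and a list of rational vectors, each given by its entries and their multiplicities. For every $p$, the distance $\dP^p(M,N)$ is the largest of $\dP^\infty(M,N)$ and the $p$-norms of these vectors. The running time is polynomial in $m$ and $\log C$.

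\subsection{Isomorphism Tests}
We use the following result.

\begin{theorem}[\cite{CIK}]\label{Thm:CIK}
Over a fixed finite field, one can decide in deterministic polynomial time whether two tuples of square matrices are simultaneously conjugate.
\end{theorem}

This decides isomorphism of p.f.d.\ modules over a finite poset: form the direct sum of the vector spaces, and take as operators the internal maps, including the identities, extended by zero. Our probes involve infinite posets, so we need a reduction to this case.

Partition each coordinate axis into finitely many intervals. We call a product of such intervals a \emph{box}, and give the set of boxes the product order. A module is \emph{constant on boxes} if it is pulled back from this finite poset.

\begin{lemma}\label{Lem:Boxes}
Let $G$ be $\R^n$ or a translate of $\Delta\Z^n$. Let $\mathcal Q$ be a set of boxes that meet $G$, and let $\Sigma=G\cap\bigcup\mathcal Q$. Two modules that are constant on boxes are isomorphic over $\Sigma$ if and only if they are isomorphic over $\mathcal Q$.
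\end{lemma}

\begin{proof}
The intersection of a box with $G$ is closed under coordinatewise maxima. So a morphism over $\Sigma$ is given by a single linear map on each box. Two boxes in $\mathcal Q$ are comparable exactly when they contain comparable points of $G$. Hence the naturality conditions over $\Sigma$ and over $\mathcal Q$ are the same.
\end{proof}

Suppose that each axis is cut at the numbers $x\pm\rho$, for all label coordinates $x$ on that axis, into intervals containing their left endpoints. Then the sets of labels below $a-\vec\rho$ and $a+\vec\rho$ depend only on the box of $a$. So $E_\rho M$ and $E_\rho N$ are constant on boxes, and they can be computed by Gaussian elimination. Doing this for a bounded number of radii $\rho$ gives $O(m^n)$ boxes.

\subsection{The Case $p=\infty$}
The supremum over all subsets of $\R^n$ reduces to a supremum over three real parameters. For $0\leq\eps'\leq\eps<w$, call $(w,\eps,\eps')$ a \emph{witness} for $(M,N)$ if at least one of the following holds:
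\begin{itemize}
\item[(a)] $\Sigma_M(w,\eps)\not\subset\Sigma_N(w,\eps')$,
\item[(b)] the restrictions of $E_wM$ and $E_wN$ to $\Sigma_M(w,\eps)$ are not isomorphic.
\end{itemize}

\begin{lemma}\label{Lem:Witness}
$\dP^\infty(M,N)$ is the supremum of $\eps-\eps'$ over all witnesses for $(M,N)$ or $(N,M)$, where the empty supremum is $0$.
\end{lemma}

\begin{proof}
Given a witness for $(M,N)$, let $\tau=(\Sigma_M(w,\eps),w)$, and let $X$ be the class of $M_\tau$. Then $\phi_{\tau,X}(M)\geq\eps$, and in either case $\phi_{\tau,X}(N)\leq\eps'$.

Conversely, let $\tau=(\Sigma,w)$ and suppose that $\phi_{\tau,X}(N)<\eps'<\eps<\phi_{\tau,X}(M)$. Then $\Sigma\subset\Sigma_M(w,\eps)$. If $M_\tau\not\cong N_\tau$, then (b) holds. Otherwise $\mu_\tau(N)<\eps'$, so $\Sigma\not\subset\Sigma_N(w,\eps')$, and (a) holds.
\end{proof}

\begin{proposition}\label{Prop:ComputeInfinity}
$\dP^\infty(M,N)$ is computable in polynomial time.
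\end{proposition}

\begin{proof}
For a rational triple $(w,\eps,\eps')$, form the boxes for the radii $w$, $w\pm\eps$ and $w\pm\eps'$. The sets in (a) and (b) are unions of boxes. So Lemma~\ref{Lem:Boxes} and Theorem~\ref{Thm:CIK} decide in polynomial time whether the triple is a witness.

The answer depends only on the order of the cut points on each axis, including ties. These are $O(m)$ affine functions of the triple. Hence the answer is constant on each relatively open face of an arrangement of $O(m^2)$ planes in $\R^3$, in which we include the planes $\eps'=0$, $\eps'=\eps$ and $\eps=w$. We enumerate the $O(m^6)$ faces and test one rational point in each. On every face of witnesses, we find the supremum of $\eps-\eps'$ by linear programming. We repeat this with $M$ and $N$ exchanged and apply Lemma~\ref{Lem:Witness}.
\end{proof}

\subsection{The Case $p<\infty$}
We may now assume that $0<\dP^\infty(M,N)<\infty$. Indeed, if this number is $0$, then $M\cong N$, and if it is infinite, then so is $\dP^p(M,N)$. Thus $M\not\cong N$. By Theorem~\ref{Thm:Main}\,(ii), $\dI(M,N)$ is finite, so $M$ and $N$ have the same dimension at points above all labels.

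\begin{lemma}\label{Lem:Scales}
The supremum of $\|v_{\Delta,L}(M,N)\|_p$ is attained at a scale with $1\leq L\leq\Delta\leq16C$.
\end{lemma}

\begin{proof}
We first consider small scales. If $L\leq1$, then every window is quiet for both modules. A module with integer labels is determined by its restriction to $(\Z+\frac12)^n$, so $v_{1,1}$ has the single entry $\frac14$. Since $\|v_{\Delta,L}\|_p\leq\Delta/4$ at every scale, we can discard the scales with $\Delta<1$. For $L\leq1\leq\Delta$, halving $L$ replaces each entry by two entries of half the size. This does not increase the $p$-norm, so we can also discard the scales with $L<1$.

Now let $\Delta\geq8C$. The probes look only at points $\Delta z+\vec t$ with $z\in\Z^n$ and $0<t<\Delta$. The set of labels below such a point depends only on
\[z,\qquad\min\{t,C\},\qquad\min\{\Delta-t,C\}.\]
For $t\in[C,\Delta-C]$, it consists of all labels if $z\geq0$, and is empty otherwise. So $M$ and $N$ have isomorphic restrictions to the corresponding grid. It follows that the $j$th entry of $v_{\Delta,L}$ is $0$ whenever $[jL,(j+1)L]\subset[C,\Delta-C]$.

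Suppose that $L\leq8C$ and $\Delta\geq16C$. The remaining intervals $[jL,(j+1)L]$ lie in $[0,8C]$ or $[\Delta-8C,\Delta]$, and their entries do not depend on $\Delta$. So we may take $\Delta=16C$.

Finally, suppose that $L\geq8C$. Only the first and last windows can contribute, and they coincide if $L=\Delta$. For their probes $\tau$, the erosion of radius $L/4$ uses only values $t\in[C,\Delta-C]$, so $M_\tau\cong N_\tau$. The dimensions at radius $L/4-\eps$ do not depend on $\eps$. Those at radius $L/4+\eps$ depend only on $L/4-\eps$ and on whether the window is first, last or both; they agree with the former when $L/4-\eps\geq C$. So each margin is $L/4$ minus a number in $[0,C]$ that depends only on the module and the type of window. The nonzero entries are therefore the same as at one of the scales $(8C,8C)$ and $(16C,8C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}\,(iv)]
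By Proposition~\ref{Prop:ComputeInfinity} and Lemma~\ref{Lem:Scales}, it remains to compute $v_{\Delta,L}(M,N)$ at polynomially many scales. The residues of the label coordinates modulo $\Delta$ cut $[0,\Delta]$ into at most $nm+1$ intervals. All windows within one interval give the same entry, and there are at most $nm$ other windows. So it suffices to evaluate $O(m)$ entries.

For a given $j$, Lemma~\ref{Lem:Boxes} and Theorem~\ref{Thm:CIK} decide whether $M_{\tau_j}\cong N_{\tau_j}$. The condition on $\eps$ defining the margin can change only when one of the numbers $(j+\frac12)L\pm\frac L4\pm\eps$ is congruent modulo $\Delta$ to a label coordinate. This happens for $O(m)$ values of $\eps\in[0,L/4)$. Testing one value of $\eps$ in each resulting subinterval, box by box, determines both margins.
\end{proof}

\section{Hardness of Approximating the Presentation Distance}
We now prove Theorem~\ref{Thm:Hard}. We first show that $\dI^p$ can measure how far a subspace must move under a linear map that carries one configuration of subspaces to another. We then encode satisfiability as a gap in the ranks of Hankel matrices. Finally, we realize these ranks by configurations of subspaces.

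\subsection{Modules Generated by Subspaces}
Let $U,S_1,\dots,S_c,S'_1,\dots,S'_c$ be subspaces of a finite dimensional space $V$, and let $R\geq1$ be an integer. Let $M$ be the submodule of the constant $2$-parameter module $V$ generated by
\[U\text{ at }(0,0),\qquad V\text{ at }(1,0),\qquad S_i\text{ at }(iR,-iR)\quad(1\leq i\leq c).\]
Define $N$ in the same way, with $S'_i$ in place of $S_i$.

To present $M$, take bases of these $c+2$ subspaces as generators. At each point of the grid spanned by their labels, take as relations a basis of the linear dependencies among the generators present. Doing the same for $N$ gives presentations of total size at most $4(c+2)^3\dim V$.

Call $g\in GL(V)$ \emph{admissible} if $gS_i=S'_i$ for all $i$. Assume that such a $g$ exists, and let
\[\rho=\min_{g\text{ admissible}}\dim\,(gU+U)/U.\]

\begin{lemma}\label{Lem:Subspaces}
For all $p\in[1,\infty)$,
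\[\min\{R,\rho^{1/p}\}\leq\dI^p(M,N)\leq\dI^1(M,N)\leq2\rho.\]
\end{lemma}

\begin{proof}
The middle inequality is part of Theorem~\ref{Thm:BL}. For the last one, let $g$ attain the minimum, and choose a basis of $V$ that contains bases of both $U$ and $gU$. Using this basis, present the module generated by $V$ at $(1,0)$ and the $S'_i$ at $(iR,-iR)$, as above. All labels have first coordinate at least $1$.

Now give the basis vectors in $U$ the label $(0,0)$. At points with first coordinate at least $1$ nothing changes, and at all other points there are no relations. So the result presents $N$. Relabeling the basis vectors in $gU$ instead gives a presentation of $gM\cong M$. The two presentations differ in $2\rho$ labels, each by $(1,0)$.

For the first inequality, consider a sequence $M=Q_0,\dots,Q_l=N$ with pairs of presentations of total cost $D<R$. We must show that $\rho^{1/p}\leq D$. The colimit of a presented module is the cokernel of the underlying matrix. So the pairs of presentations identify the colimit of each $Q_i$ with that of $N$, which is $V$. For $Q_0=M$ this identification is a map $g\in GL(V)$.

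The image of $(Q_i)_a$ in $V$ is spanned by the generators with label $\leq a$. In each step, no label coordinate moves by more than the cost of the step. Hence
\[gM_a\subset N_{a+\vec D}\quad\text{and}\quad N_a\subset gM_{a+\vec D}\qquad\text{for all }a.\]
For $a=(iR,-iR)$, we have $M_a=M_{a+\vec D}=S_i$ and $N_a=N_{a+\vec D}=S'_i$, since $D<R$. So $g$ is admissible.

For $1\leq j\leq\dim V/U$, let $t_j(Q_i)$ be the least $t$ such that the spaces $(Q_i)_a$ with $a_1\leq t$ span a subspace of $V/U$ of dimension at least $j$. Given a presentation of $Q_i$, we can find these numbers as follows. Sort the generators by the first coordinates of their labels, choose a basis of $V/U$ greedily, and list the first coordinates of the chosen generators.

Fix the generators, and regard their first coordinates as variables. On the closed cone where a given permutation sorts them, this procedure is a projection onto a fixed set of coordinates. It is therefore $1$-Lipschitz in the $p$-norm on each cone. Cutting a segment at the walls between cones shows that it is $1$-Lipschitz everywhere. Summing over the steps gives $\|t(Q_0)-t(Q_l)\|_p\leq D$.

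All entries of $t(Q_l)$ are $1$, while $t(Q_0)$ has $\dim(gU+U)/U\geq\rho$ entries equal to $0$. Hence $\rho^{1/p}\leq D$.
\end{proof}

\subsection{A Gap for Ranks of Hankel Matrices}
Let $b=|k|$. Fix a 3-CNF formula with $\nu$ variables and an integer $R\geq1$. Let $T=2bR$, and let $K$ be the extension of $k$ of degree $\nu$, which can be constructed in deterministic polynomial time \cite{Shoup}. For $y=(y_0,\dots,y_{2T})\in K^{2T+1}$, let $H(y)$ be the Hankel matrix $(y_{i+j})_{0\leq i,j\leq T}$.

\begin{lemma}\label{Lem:Hankel}
In time polynomial in $R$ and the length of the formula, one can construct a set $\Pi$ with $O(\nu^4)$ elements and a system of inhomogeneous $k$-linear equations in unknowns $y^\pi\in K^{2T+1}$, $\pi\in\Pi$, such that
\begin{itemize}
\item[(i)] if the formula is satisfiable, then some solution has $\rank_K H(y^\pi)\leq1$ for all $\pi$,
\item[(ii)] if some solution has $\rank_K H(y^\pi)\leq R$ for all $\pi$, then the formula is satisfiable.
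\end{itemize}
\end{lemma}

\begin{proof}
We first pass to sparse polynomials in one variable, as in \cite{KS}. For a basis $\gamma_1,\dots,\gamma_\nu$ of $K$ over $k$, the trace polynomials $\xi_i(Z)=\sum_{a=0}^{\nu-1}(\gamma_iZ)^{b^a}$ define a bijection $K\to k^\nu$. Represent the $i$th variable by $\xi_i-1$, its negation by $\xi_i$, and a clause by the product over its literals. Let $\mathcal F$ consist of these products and $Z^{b^\nu}-Z$. The formula is satisfiable exactly when $\mathcal F$ has a common root in the algebraic closure $\overline K$.

Let $\mathcal E$ be the set of exponents occurring in $\mathcal F$. It has $O(\nu^3)$ elements, all less than $b^h$, where $h=\nu+1$. Let
\[\Pi=\{(s\bmod b^a,\,a)\mid s\in\mathcal E,\ 0\leq a\leq h\}.\]
The system consists of $y^{0,0}_0=1$ and, for $0\leq j<2R$, the equations
\begin{align}
y^{s+eb^a,\,a+1}_j&=y^{s,a}_{e+bj},\label{Eq:Step}\\
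y^{0,0}_{bj}&=(y^{0,0}_j)^b,\label{Eq:Frobenius}\\
\textstyle\sum_{s\in\mathcal E}F_s\,y^{s,h}_j&=0.\label{Eq:Root}
\end{align}
We impose \eqref{Eq:Step} whenever $0\leq e<b$ and both superscripts lie in $\Pi$, and \eqref{Eq:Root} for every $F=\sum_sF_sZ^s$ in $\mathcal F$. The equations are $k$-linear, because $x\mapsto x^b$ is. A common root $\zeta$ lies in $K$ and gives the solution $y^{s,a}_j=\zeta^{s+jb^a}$, with $0^0=1$. This proves (i).

For (ii), call an infinite sequence $(u_j)_{j\geq0}$ \emph{$R$-recurrent} if $u_j=\lambda(\Gamma^jv)$ for a square matrix $\Gamma$ over $K$ with at most $R$ rows, a vector $v$, and a linear form $\lambda$. If $u$ is $R$-recurrent, then so are $j\mapsto u_{s+jd}$ and $j\mapsto u_j^b$. By the Cayley--Hamilton theorem, two $R$-recurrent sequences that agree for $j<2R$ are equal.

The first $R+1$ rows of $H(y^\pi)$ are dependent. So for some $d\leq R$ there are scalars $c_i$ with $y^\pi_{d+j}=\sum_{i<d}c_iy^\pi_{i+j}$ for $0\leq j\leq T$. Continuing this recurrence gives an $R$-recurrent sequence $u^\pi$ with $u^\pi_j=y^\pi_j$ for $j\leq T$. Write $u=u^{0,0}$.

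All subscripts in \eqref{Eq:Step}--\eqref{Eq:Root} are less than $T$. So \eqref{Eq:Step} and \eqref{Eq:Frobenius} hold for the sequences $u^\pi$ when $j<2R$, and hence for all $j$. Every element of $\Pi$ other than $(0,0)$ occurs on the left of \eqref{Eq:Step}. By induction on $a$, we obtain
\[u^{s,a}_j=u_{s+jb^a}\quad\text{and}\quad u_{bj}=u_j^b\qquad\text{for all }j\geq0.\]

Write $u_j=\lambda(\Gamma^jv)$, and let $q\geq R$ be a power of $b$. By the Jordan decomposition, $\Gamma^q$ is diagonalizable over $\overline K$. So $u_j^q=u_{qj}$ is a linear combination of at most $R$ geometric sequences. Taking $q$th roots gives
\[u_j=\sum_{\zeta\in\Omega}c_\zeta\,\zeta^j,\]
where $\Omega\subset\overline K$ has at most $R$ elements and all $c_\zeta$ are nonzero. Since $u_0=1$, the set $\Omega$ is not empty. Equation \eqref{Eq:Root} now reads
\[\sum_{\zeta\in\Omega}c_\zeta F(\zeta)\,(\zeta^{b^h})^j=0\qquad(0\leq j<2R).\]
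The elements $\zeta^{b^h}$ are distinct, so their Vandermonde matrix is invertible. Hence every $\zeta\in\Omega$ is a common root of $\mathcal F$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Hard}}
We encode linear operators by their graphs, as in the classical theory of subspace problems \cite{GP}.

\begin{proof}[Proof of Theorem~\ref{Thm:Hard}]
We reduce from 3-SAT. Form the system of Lemma~\ref{Lem:Hankel}, with $R$ to be chosen below. If it has no solution, then the formula is unsatisfiable, and we output a fixed pair at infinite distance. Otherwise write its solution set as $y^*+Y$, where $Y$ is a $k$-subspace. Let
\[A=\prod_{\pi\in\Pi}K[t]/(t^{2T+1}),\qquad B=A[\eta]/(\eta^2),\qquad V=B\oplus B.\]
We identify a tuple $y$ with the element $(\sum_jy^\pi_jt^j)_\pi$ of $A$. The $k$-algebra $B$ is generated by $1$, $t$, $\eta$, a generator of $K$, and the $|\Pi|$ coordinate idempotents.

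For $i<c$, let the subspaces $S_i=S'_i$ be $B\oplus0$, $0\oplus B$, and the graphs of multiplication by these generators. An element of $GL(V)$ preserves all of them exactly when it is multiplication by a unit of $B$. Identify $B$ with $B\oplus0$, and let
\[S_c=k+\eta Y,\qquad S'_c=k(1+\eta y^*)+\eta Y,\qquad U=A_{\leq T}+\eta A_{<T},\]
where the subscripts bound the degree in $t$. A unit that carries $S_c$ to $S'_c$ lies in $S'_c$, because $1\in S_c$. So the admissible maps are exactly the multiplications by $\kappa(1+\eta y)$, with $\kappa\in k^\times$ and $y\in y^*+Y$.

For such a map $g$, the quotient $(gU+U)/U$ is isomorphic to the image of the map $A_{\leq T}\to A/A_{<T}$ given by multiplication by $y$. In the factor $\pi$, this map sends $t^{T-j}$ to $\sum_{i=0}^Ty^\pi_{i+j}t^{T+i}$. Hence
\[\dim_k\,(gU+U)/U=\nu\sum_{\pi\in\Pi}\rank_K H(y^\pi).\]

Let $M$ and $N$ be the modules of Lemma~\ref{Lem:Subspaces}, and let $\theta=2\nu|\Pi|$. If the formula is satisfiable, then $\rho\leq\nu|\Pi|$, so $\dI^1(M,N)\leq\theta$. If it is not, then $\rho>R$, so $\dI^p(M,N)\geq R^{1/p}$.

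Let $\ell\geq2$ be the length of the formula. We have $c=|\Pi|+7$ and $\dim_kV=4\nu|\Pi|(2T+1)$. So there is a constant $e$, depending only on $k$, with $\theta\leq\ell^e$ and $m\leq\ell^eR$. Take $R=\ell^{\lceil3e/\eps\rceil}$. Then the reduction runs in polynomial time, and
\[m^{\frac1p-\eps}\theta\leq\ell^{2e}R^{\frac1p-\eps}<R^{\frac1p}.\]
Since $\dI^p\leq\dI^1$, this proves (i).

For (ii), let $d$ be such a distance. By Theorem~\ref{Thm:BL}, $d\leq\dI^1$. So $d(M,N)\leq\theta$ if the formula is satisfiable, and $d(M,N)>\theta$ if it is not. Computing $d$ would therefore decide 3-SAT.
\end{proof}

\section{Conclusion}
We have shown that stability, completeness and computability are compatible for multiparameter persistence modules, for every $p\in[1,\infty]$. For $p=1$ we have also determined, up to a factor of $m^\eps$, how close a computable stable distance can come to each presentation distance. Three questions remain.

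First, our optimality result concerns $\dP^1$ only. For $1<p<\infty$, our bounds place the threshold for approximating $\dI^p$ between $m^{1/p}$ and $m$, and we have not determined it.

Second, the algorithm of Section~\ref{Sec:Computing} has high polynomial degree. For applications, one could use a few grid probes at a single scale. This keeps stability, and by \eqref{Eq:Grid} it still separates modules that are far apart at that scale when the windows are fine enough. It would be useful to know how fast this can be made.

Third, for $p<\infty$ the definition of $\dP^p$ depends on a choice of origin and unit length, whereas that of $\dP^\infty$ does not. One may ask for a computable $p$-stable distance without these choices, for which the two constants in Theorem~\ref{Thm:Main}\,(ii) and (iii) are replaced by the single bound $O(r^{1-1/p})$.

\begin{thebibliography}{99}
\small
\bibitem{Bj} H.~B. Bjerkevik. Stabilizing decomposition of multiparameter persistence modules. \emph{Found. Comput. Math.}, 2025. arXiv:2305.15550.
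\bibitem{BB18} H.~B. Bjerkevik and M.~B. Botnan. Computational complexity of the interleaving distance. \emph{SoCG}, 2018.
\bibitem{BB} H.~B. Bjerkevik and M.~B. Botnan. Computing $p$-presentation distances is hard. arXiv:2403.07200.
\bibitem{BBK} H.~B. Bjerkevik, M.~B. Botnan, and M.~Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.}, 20:1237--1271, 2020.
\bibitem{BL} H.~B. Bjerkevik and M.~Lesnick. $\ell^p$-distances on multiparameter persistence modules. arXiv:2106.13589.
\bibitem{Bub} P.~Bubenik. Statistical topological data analysis using persistence landscapes. \emph{J. Mach. Learn. Res.}, 16, 2015.
\bibitem{CZ} G.~Carlsson and A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.}, 42, 2009.
\bibitem{Cerri} A.~Cerri, B.~Di~Fabio, M.~Ferri, P.~Frosini, and C.~Landi. Betti numbers in multidimensional persistent homology are stable functions. \emph{Math. Methods Appl. Sci.}, 36, 2013.
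\bibitem{Char} M.~Charikar. Similarity estimation techniques from rounding algorithms. \emph{STOC}, 2002.
\bibitem{CIK} A.~Chistov, G.~Ivanyos, and M.~Karpinski. Polynomial time algorithms for modules over finite dimensional algebras. \emph{ISSAC}, 1997.
\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.}, 37, 2007.
\bibitem{Corbet} R.~Corbet, U.~Fugacci, M.~Kerber, C.~Landi, and B.~Wang. A kernel for multi-parameter persistent homology. \emph{Computers \& Graphics: X}, 2, 2019.
\bibitem{CB} W.~Crawley-Boevey. Decomposition of pointwise finite-dimensional persistence modules. \emph{J. Algebra Appl.}, 14, 2015.
\bibitem{GP} I.~M. Gelfand and V.~A. Ponomarev. Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space. In \emph{Hilbert Space Operators and Operator Algebras (Tihany, 1970)}.
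\bibitem{GRT} V.~Guruswami, X.~Ren, and S.~Tang. Strong inapproximability for a promise rank problem. \emph{APPROX/RANDOM}, 2026. arXiv:2605.11545.
\bibitem{HS} I.~M. Hair and A.~Sahai. Polynomial-factor deterministic NP-hardness for SVP in every $\ell_p$ norm with $p>2$. arXiv:2608.14529.
\bibitem{KLO} M.~Kerber, M.~Lesnick, and S.~Oudot. Exact computation of the matching distance on 2-parameter persistence modules. \emph{SoCG}, 2019.
\bibitem{KS} A.~Kipnis and A.~Shamir. Cryptanalysis of the HFE public key cryptosystem by relinearization. \emph{CRYPTO}, 1999.
\bibitem{Les} M.~Lesnick. The theory of the interleaving distance on multidimensional persistence modules. \emph{Found. Comput. Math.}, 15, 2015.
\bibitem{MMV} S.~Majhi, A.~Mitra, and \v Z.~Virk. Asymptotic dimension of persistence modules of bounded presentation. arXiv:2611.16965.
\bibitem{MMVB} S.~Majhi, A.~Mitra, \v Z.~Virk, and P.~Bagchi. COMPLEX: A closed-form certified embedding of multiparameter persistence modules. arXiv:2609.22012.
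\bibitem{Neh} R.~N. Nehme. Pruning distance of upset-decomposable persistence modules. arXiv:2602.15243.
\bibitem{OS} S.~Oudot and L.~Scoccola. On the stability of multigraded Betti numbers and Hilbert functions. \emph{SIAM J. Appl. Algebra Geom.}, 8, 2024.
\bibitem{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.
\bibitem{ST} P.~Skraba and K.~Turner. Wasserstein stability for persistence diagrams. arXiv:2006.16824.
\bibitem{Song} Z.~Song. Hardness of Euclidean closest vector within $n^{1/2-\epsilon}$ and binary nearest codeword within $n^{1-\epsilon}$. Preprint, 2026. See also the exposition by S.~Gao, arXiv:2610.39211.
\bibitem{Vip} O.~Vipond. Multiparameter persistence landscapes. \emph{J. Mach. Learn. Res.}, 21, 2020.
\end{thebibliography}
\end{document}
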